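\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[noBBpl]{mathpazo}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}

\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\by}[1]{\xrightarrow{\,#1\,}}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}

\begin{document}

\begin{center}
\textbf{\LARGE \boldmath A short proof that Thompson's group $T$ is $\frac{3}{2}$-generated}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6pt}

\begin{center}
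\begin{minipage}{0.8\textwidth}
\small Bleak, Harper and Skipper found an element $\zeta$ of Thompson's group $T$ such that each nontrivial $\alpha \in T$ generates $T$ together with a conjugate of $\zeta$. We give a short elementary proof of their theorem that treats all $\alpha$ at once. The only result we quote is that Thompson's group $F$ is generated by its two standard generators. The proof also shows that $T = \gen{\zeta^\gamma, \zeta^{\gamma\alpha}}$ for some $\gamma \in T$.\par
\end{minipage}
\end{center}

\section{Introduction} \label{s:intro}

A group is \emph{$\frac{3}{2}$-generated} if each of its nontrivial elements belongs to a generating pair. Settling a problem of Steinberg \cite{Steinberg}, Guralnick and Kantor \cite{GK} showed that the finite simple groups have this property, and Burness, Guralnick and Harper \cite{BGH} extended this to all finite groups whose proper quotients are cyclic.

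Thompson's groups are a source of infinite examples. Donoven and Harper \cite{DH} established $\frac{3}{2}$-generation for $V$, and Bleak, Harper and Skipper \cite{BHS} did so for $T$. Golan \cite{GolanAlmost,GolanSpread} then obtained analogues for $F$. More recently, Bleak, Donoven, Harper and Hyde \cite{BDHH} generalised the result on $V$ to all finitely generated simple vigorous groups of homeomorphisms of Cantor space.

This paper concerns $T$. Its elements are the orientation-preserving piecewise linear homeomorphisms of $\Sone = \R/\Z$ that permute the dyadic points $\Z[\frac12]/\Z$, whose gradients are integer powers of two, and whose finitely many breakpoints are dyadic. We prove the following.

\begin{thm} \label{t:main}
There is an element $\zeta \in T$ with the following property: if $1 \neq \alpha \in T$, then some $\gamma \in T$ satisfies
\[
T = \gen{\alpha, \zeta^\gamma} = \gen{\zeta^\gamma, \zeta^{\gamma\alpha}}.
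\]
\end{thm}

\begin{cor}
Each nontrivial element of $T$ belongs to a generating pair.
\end{cor}

The first equality in Theorem~\ref{t:main} is the main theorem of \cite{BHS}, and we use the same element $\zeta$, given in \eqref{eq:elements}. The second equality is a by-product of our argument.

The proof in \cite{BHS}, which is the only earlier one that we know, splits according to the order of $\alpha$. For infinite order, it combines a theorem of Ghys and Sergiescu on finite orbits \cite{GS} with an analysis of supports and commutators. (That part allows $\zeta$ to be any element of infinite order, a supplementary result that we do not reprove.) For finite order, it uses the conjugacy classification of Belk and Matucci \cite{BM} to reduce to three cases, two of which require Golan's generation criterion for $F$ \cite{GolanGeneration}. Both parts end with a lemma on generating $T$ from an open cover of the circle. Our proof has no case division and uses none of these tools.

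Let us outline the argument. All that we use about $\alpha$ is that it moves some arc off itself. This lets us prescribe $\alpha$ on one arc by conjugation (Lemma~\ref{lem:conjugacy}). We also show that $\gen{\zeta,\omega} = T$ whenever $\omega$ acts in a specified way on one interval and one further point (Lemma~\ref{lem:criterion}). In Section~\ref{s:proof} we write down a single word in $\zeta$ and $\zeta^\alpha$ that passes this test, however $\alpha$ behaves away from the prescribed arc.

Both lemmas draw on earlier ideas. Building a conjugator piece by piece is standard (compare \cite[Lemma~2.8]{BHS}), and Golan's work on $F$ \cite{GolanAlmost} also proceeds from the action of the given element on a few intervals. The identities \eqref{eq:identities} are those used in \cite[Proposition~3.2, Case~(b)]{BHS} for elements of order three, and Lemma~\ref{lem:criterion} is a flexible form of that case. It is akin to the principle that two homeomorphisms with suitably overlapping supports generate a group isomorphic to $F$ (see \cite{BBKMZ,KKL}), although we need to obtain the subgroup $F$ itself.

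\section{Preliminaries} \label{s:prelims}

Here we fix our conventions and prove the two lemmas described above.

\begin{notation*}
Maps act on the right, and $g^h$ means $h^{-1}gh$. A \emph{dyadic arc} is a closed arc of $\Sone$ with two distinct dyadic endpoints. We regard $F$ as the stabiliser in $T$ of the point $0$.
\end{notation*}

\subsection{Thompson-like maps}

As in \cite{BHS}, we call an orientation-preserving piecewise linear homeomorphism between dyadic arcs \emph{Thompson-like} if its gradients are integer powers of two and its finitely many breakpoints are dyadic. Such maps are closed under composition and inversion, and $T$ consists of the homeomorphisms of $\Sone$ that are assembled from finitely many of them.

There is a Thompson-like map between any two dyadic arcs. Indeed, cut each arc into finitely many pieces whose lengths are powers of two, bisect pieces until the two arcs have equally many, and match the pieces in order by affine maps. Applying this to $[0,p]$ and $[0,q]$, and to $[p,1]$ and $[q,1]$, we see that $F$ is transitive on the nonzero dyadic points of $\Sone$.

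\subsection{\texorpdfstring{\boldmath Some elements of $F$ and $T$}{Some elements of F and T}}

A binary word $u = e_1 \cdots e_n$ labels the interval of length $2^{-n}$ with left endpoint $\sum_i e_i2^{-i}$. Exponents in words apply to single letters, so $101^30 = 101110$. We write $u \by{g} v$ if $g$ maps the interval labelled $u$ affinely onto the interval labelled $v$, preserving orientation. In that case, $uw \by{g} vw$ for every word $w$. The notation $g = (u_1,\dots,u_n) \mapsto (v_1,\dots,v_n)$ means that $u_i \by{g} v_i$ for all $i$.

We need four elements of $T$:
\begin{equation} \label{eq:elements}
\begin{aligned}
\zeta &= (00,01,10,11) \mapsto (0,100,101,11), \\
\rho  &= (0,10,11) \mapsto (10,11,0), \\
x_0   &= (00,01,1) \mapsto (0,10,11), \\
x_1   &= (0,100,101,11) \mapsto (0,10,110,111).
\end{aligned}
\end{equation}
Observe that $\zeta$ fixes $[\frac34,1]$ pointwise. Applying $\rho$ to each word in the description of $\zeta$, and then composing, we obtain
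\begin{equation} \label{eq:identities}
\begin{aligned}
\zeta^\rho &= (100,101,11,0) \mapsto (10,110,111,0) = x_1, \\
\zeta x_1  &= (00,01,10,11) \mapsto (0,10,110,111) = x_0.
\end{aligned}
\end{equation}
The one result that we quote is the classical fact that $F = \gen{x_0,x_1}$ (see \cite[Corollary~2.6]{CFP}, where the generators are the inverses of ours). By \eqref{eq:identities}, it says that $F = \gen{\zeta,\zeta^\rho}$.

\subsection{Prescribing a conjugate on an arc}

\begin{lemma} \label{lem:conjugacy}
Let $\theta\colon A \to B$ be a Thompson-like map between disjoint dyadic arcs, and let $1 \neq \alpha \in T$. Then $\alpha^\delta$ agrees with $\theta$ on $A$ for some $\delta \in T$.
\end{lemma}

\begin{proof}
A sufficiently small dyadic arc $C$ around a point moved by $\alpha$ is disjoint from $C\alpha$. Choose a Thompson-like map $\tau\colon C \to A$. Define $\delta$ to be $\tau$ on $C$ and $\alpha^{-1}\tau\theta$ on $C\alpha$, so that $\delta$ sends $C$ onto $A$ and $C\alpha$ onto $B$. Extend $\delta$ to an element of $T$ by Thompson-like maps from the two gaps between $C$ and $C\alpha$ to the corresponding gaps between $A$ and $B$. On $A$ we have $\delta^{-1}\alpha\delta = \tau^{-1}\alpha(\alpha^{-1}\tau\theta) = \theta$.
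\end{proof}

\subsection{\texorpdfstring{\boldmath A criterion for generating $T$}{A criterion for generating T}}

\begin{lemma} \label{lem:criterion}
Let $\omega \in T$. If $0 \by{\omega} 10$ and $\omega$ sends the point $\frac34$ to the point $0$, then $\gen{\zeta,\omega} = T$.
\end{lemma}

\begin{proof}
Both $\omega$ and $\rho$ map $[0,\frac12]$ affinely onto $[\frac12,\frac34]$, and both map $[\frac12,\frac34]$ onto $[\frac34,1]$. Hence we may define $\phi \in F$ to be the identity on $[0,\frac34]$ and $\omega^{-1}\rho$ on $[\frac34,1]$, and then $\omega\phi$ agrees with $\rho$ on $[0,\frac34]$. Thus $\phi$ and $\omega\phi\rho^{-1}$ both fix $[0,\frac34]$ pointwise. Since $\zeta$ fixes $[\frac34,1]$ pointwise, it commutes with both of them, which is to say that $\zeta^\phi = \zeta$ and $\zeta^{\omega\phi} = \zeta^\rho$. Therefore,
\[
\gen{\zeta,\zeta^\omega}^\phi = \gen{\zeta,\zeta^\rho} = F,
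\]
and as $\phi \in F$, we deduce that $\gen{\zeta,\zeta^\omega} = F$.

Now $F$ is transitive on the nonzero dyadic points and $\omega$ moves the point $0$, so $\gen{\zeta,\omega}$ is transitive on all dyadic points. Since it also contains the point stabiliser $F$, it equals $T$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{t:main}}{Proof of Theorem 1}} \label{s:proof}

Let $\zeta$ be as in \eqref{eq:elements} and let $1 \neq \alpha \in T$. The idea is to make a conjugate of $\alpha$ carry an arc $A$, along which $\zeta$ shifts intervals, to an arc $B$ surrounding the fixed set of $\zeta$. This gives a conjugate of $\zeta$ that shifts intervals along $B$, and the two shifts together take us all the way round the circle.

Consider the following words (see Figure~\ref{fig:circle}).
\[
\begin{array}{c|cccccc}
i   & 1      & 2     & 3   & 4   & 5    & 6     \\ \hline
u_i & 0001   & 001   & 01  & 100 & 1010 & 10110 \\
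v_i & 101^40 & 101^5 & 110 & 111 & 0^6  & 0^51
\end{array}
\]
Each row labels six consecutive intervals of $\Sone$. Their unions are the disjoint dyadic arcs
\[
A = [\tfrac{4}{64},\tfrac{46}{64}] \quad \text{and} \quad B = [\tfrac{47}{64},1] \cup [0,\tfrac{2}{64}],
\]
respectively. By Lemma~\ref{lem:conjugacy}, there is a conjugate $\sigma = \alpha^\delta$, with $\delta \in T$, such that $u_i \by{\sigma} v_i$ for $1 \leq i \leq 6$. By \eqref{eq:elements}, we have $u_i \by{\zeta} u_{i+1}$ for $1 \leq i \leq 5$. Hence $\beta = \zeta^\sigma$ satisfies
\begin{equation} \label{eq:beta}
101^40 \by{\beta} 101^5 \by{\beta} 110 \by{\beta} 111 \by{\beta} 0^6 \by{\beta} 0^51.
\end{equation}
Iterating the rules for $\zeta$ also gives
\begin{equation} \label{eq:zeta}
0^6 \by{\zeta^5} 0, \qquad 10 \by{\zeta^5} 101^5, \qquad 0^51 \by{\zeta^4} 01 \by{\zeta} 100 \by{\zeta^4} 101^40.
\end{equation}

We claim that
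\[
\omega = \zeta^{-5}\beta\zeta^9\beta\zeta^{-5}
\]
satisfies the two hypotheses of Lemma~\ref{lem:criterion}. For the first, \eqref{eq:beta} and \eqref{eq:zeta} give
\[
0 \by{\zeta^{-5}} 0^6 \by{\beta} 0^51 \by{\zeta^9} 101^40 \by{\beta} 101^5 \by{\zeta^{-5}} 10.
\]
For the second, the intervals labelled $110$, $111$ and $0^6$ have left endpoints $\frac34$, $\frac78$ and $0$, so by \eqref{eq:beta}, $\beta$ sends $\frac34$ to $\frac78$ and $\frac78$ to $0$. As $\zeta$ fixes all three points, $\omega$ sends $\frac34$ to $0$. This proves the claim.

Consequently,
\[
T = \gen{\zeta,\omega} \leq \gen{\zeta,\zeta^\sigma} \leq \gen{\sigma,\zeta} \leq T.
\]
Conjugating by $\gamma = \delta^{-1}$, we conclude that $T = \gen{\zeta^\gamma,\zeta^{\gamma\alpha}} = \gen{\alpha,\zeta^\gamma}$. \qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) circle (2);
\draw[line width=2pt] (12.857:2)  arc (12.857:167.143:2);
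\draw[line width=2pt] (192.857:2) arc (192.857:347.143:2);
\foreach \w [count=\n from 1] in {0^6,0^51,0^41,0001,001,01,100,1010,10110,101^30,101^40,101^5,110,111} {
  \pgfmathsetmacro{\tickangle}{90+\n*360/14}
  \pgfmathsetmacro{\labelangle}{\tickangle+180/14}
  \draw (\tickangle:1.87) -- (\tickangle:2.13);
  \node[font=\footnotesize] at (\labelangle:2.62) {$\w$};
}
\node at (0,1.5) {$B$};
\node at (0,-1.5) {$A$};
\draw[->] (0,-1.05) -- node[right] {$\sigma$} (0,1.05);
\end{tikzpicture}
\caption{The intervals used in Section~\ref{s:proof}, drawn with equal lengths}
\label{fig:circle}
\end{figure}

\end{document}
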